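\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mF}{\mathsf{F}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\mK}{\mathsf{K}}
\newcommand{\mJ}{\mathsf{J}}
\newcommand{\mL}{\mathsf{L}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mQ}{\mathsf{Q}}
\newcommand{\me}{\mathsf{e}}
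\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\by}{\bm{y}}
\newcommand{\br}{\bm{r}}
\newcommand{\bA}{\bar A}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\title[Point Defects in Free-Standing Monolayers]{Locality and Loss of Locality for Point Defects in Free-Standing Monolayers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a point defect in an unstressed, flat multilattice, such as graphene, whose atoms may move in three dimensions. We prove a dichotomy. Either a ground state has finite excess area, its strain and curvature decay like $r^{-2}$, and the energy computed in a clamped cell of radius $L$ has error $O(L^{-2})$; or this error is at least $\exp(-C\sqrt{\log L})$.

The second alternative occurs for contracting defects that remove more than a critical area. For a wide defect in an isotropic sheet with bending rigidity $\kappa$ and Young's modulus $Y$, any area above $12\pi\kappa/Y$ suffices. For such defects no algebraic rate of convergence holds.
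\end{abstract}

\maketitle

\section{Introduction}

An atomistic computation of a crystal defect takes place in a finite cell, and its accuracy depends on how quickly the disturbance of the lattice dies out. For bulk crystals this is well understood. Ehrlacher, Ortner and Shapeev~\cite{EOS} proved that the strain of a point defect in a $d$-dimensional Bravais lattice decays like $r^{-d}$, and that a clamped cell of radius $L$ gives the defect energy up to $O(L^{-d})$. Olson and Ortner~\cite{OO} extended the decay estimate to multilattices.

Both works assume that every acoustic frequency is linear in the wave number. An unstressed monolayer violates this assumption, because rotational invariance makes its flexural branch quadratic. Olson, Li, Ortner and Van Koten~\cite[Section 2.1]{OLOV} point out that bending and rippling therefore lie outside the existing theory. Simulations suggest that the obstacle is a real one. Vacancies buckle graphene over long distances~\cite{KEM}, and Jain, Juri\v ci\'c and Barkema~\cite{JJB} report defect energies that converge only like $1/\log L$. The buckling of defects has a long history in physics~\cite{SN,PN}, and there are rigorous energy bounds for disclinations and dislocations in continuum sheets~\cite{Olb,Kup,KMP}. We know of no rigorous result on the far field, or on the cell-size error, of a point defect in a monolayer that is free to bend.

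The present work determines how much of the bulk theory survives. Theorem~\ref{th:decay} shows that an equilibrium with finite excess area has strain and curvature $O(r^{-2})$, with no smallness assumption. It also shows that the excess area of a stable equilibrium within radius $r$ is either bounded or as large as $r^{1-o(1)}$ along a sequence of radii. Theorem~\ref{th:cell} is the corresponding dichotomy for the cell problem: the error is $O(L^{-2})$, or it decays more slowly than every power of $L$. Theorem~\ref{th:threshold} shows that the slow alternative occurs once a defect removes enough area. With the commonly quoted constants of graphene, the critical area is about the area of one atom.

Our starting point is the method of~\cite{OO}. One passes to displacement and shift variables, inverts the dynamical matrix through a Schur complement, and treats the nonlinearity as a quadratic residual. In a monolayer the flexural Schur complement has order four and the residual is scale critical. The method then still yields decay if the excess area is finite, but it cannot tell whether this is so.

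To decide that question we use the Green's matrix to control averages of the stress, and combine this with a quantitative form of a principle of tension field theory~\cite{Pip,CMM}: a stable sheet carries almost no compression on large scales. The test functions are corrugations in the spirit of Nash~\cite{Nash}, with an in-plane correction of the kind used in~\cite{LP}. The physical mechanism, wrinkling under hoop compression, is familiar from the Lam\'e problem for annular sheets~\cite{Man,DSV,BK}.

\subsection*{Outline}
Section~\ref{s:model} contains the model and the three theorems. Section~\ref{s:prelim} collects facts on finite differences, the Cauchy--Born tensor and the Green's matrices. Theorem~\ref{th:decay} is proved in Section~\ref{s:decay}, and Theorems~\ref{th:cell} and~\ref{th:threshold} in Section~\ref{s:cell}. Section~\ref{s:disc} lists what remains open. The appendix contains an algebraic lemma and a honeycomb model that meets all of our assumptions.

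\section{Model and Main Results}\label{s:model}

Let $\cL=\mF\mathbb{Z}^2$ with $\det\mF=1$, let $p_0=0,p_1,\dots,p_{S-1}\in\R^2$ be distinct modulo $\cL$, and set
\[
\cM:=\bigcup_{\alpha=0}^{S-1}(\cL+p_\alpha)\subset\R^2\subset\R^3 .
\]
A displacement is a map $\bu=(u,w):\cM\to\R^2\times\R$, and its deformation is $\by(x)=x+\bu(x)$.

A bond is a pair $b=(x_b,x_b')$ of distinct atoms, with bond vector $\rho_b=x_b'-x_b$. We fix a finite set $\cR$ of bonds that contains $(0,\mF e_1)$, $(0,\mF e_2)$ and $(0,p_\alpha)$ for $\alpha\ge1$. For a function $f$ on $\cM$ and a site $\xi\in\cL$ let
\[
D_bf(\xi):=f(\xi+x_b')-f(\xi+x_b),\qquad Df:=(D_bf)_{b\in\cR}.
\]
The bond strains $g=(g_b)_{b\in\cR}$ and their linear parts are
\[
g_b:=\tfrac12\big(|D_b\by|^2-|\rho_b|^2\big)=(\me u)_b+\tfrac12|D_b\bu|^2,
\qquad (\me u)_b:=\rho_b\cdot D_bu .
\]

Let $D_1,D_2$ be the forward differences along $\mF e_1,\mF e_2$, and define the discrete gradient by $\mG f(\xi)\mF e_i=D_if(\xi)$. The \emph{shifts} and the \emph{curvature} of $f$ are
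\[
q_\alpha(\xi):=f(\xi+p_\alpha)-f(\xi)-\mG f(\xi)p_\alpha,\qquad
D^2f:=\big((D_iD_jf)_{i,j},\,(q_\alpha)_{\alpha\ge1}\big).
\]
Thus $D^2f=0$ exactly when $f$ is affine. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $\ell^2(\cL)$. We denote by $\cU_0$ the finitely supported functions, and by $\cU$ the functions with $\|Df\|<\infty$, modulo constants. The target space will be clear from the context.

The energy of $\bu\in\cU_0$ is
\[
\cE(\bu):=\sum_{\xi\in\cL}V_\xi(g(\xi)),
\]
where the site potentials $V_\xi:\R^{\cR}\to\R$ are many-body functions of the bond lengths such that:
\begin{enumerate}
\item[V.1] $V_\xi=V$ outside a finite set of sites, called the core, and $V(0)=0$.
\item[V.2] Each $V_\xi$ is of class $C^3$, with bounded second and third derivatives.
\end{enumerate}
We write $\cE_{\rm hom}$ for the energy with $V_\xi\equiv V$. Let $t:=\nabla V(0)$ be the bond tensions of the perfect lattice and $\mK:=\nabla^2V(0)$. The Hessian of $\cE_{\rm hom}$ at $0$ is $\cH(u,u)+\cB(w,w)$, where
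\[
\cB(f,f'):=\sum_{\xi,b}t_b\,D_bf\cdot D_bf',\qquad
\cH(u,v):=\cB(u,v)+\la\mK\me u,\me v\ra .
\]
We call $z$ \emph{homogeneous} if $z(x)=Fx+q(x)$ with $F$ linear and $q$ periodic with respect to $\cL$. Then $Dz$ is constant, and the value of $\cH$ per cell is
\[
h(z,z'):=\sum_bt_b\,D_bz\cdot D_bz'+\mK\me z\cdot\me z' .
\]

The following assumption is in force throughout. It concerns only the host lattice.

\begin{assumption}\label{as:stab}
(1) The lattice is an unstressed equilibrium: $\sum_bt_b\rho_bD_bz=0$ for every scalar homogeneous $z$.

(2) There is $\gamma>0$ such that
\[
\cH(v,v)\ge\gamma\|Dv\|^2,\qquad \cB(\psi,\psi)\ge\gamma\|D^2\psi\|^2
\qquad\text{for all }(v,\psi)\in\cU_0 .
\]

(3) $h(z,z)>0$ for every in-plane homogeneous $z=Fx+q$ with $F+F^\top\neq0$.
\end{assumption}

\begin{remark}
Part (2) is phonon stability with a quadratic flexural branch, and part (3) is positivity of the elastic moduli. By Lemma~\ref{lem:alg} below, part (1) forces $|\cB(\psi,\psi)|\le C\|D^2\psi\|^2$. The bound $\cB(\psi,\psi)\ge\gamma\|D\psi\|^2$, which~\cite{OO} requires of a monolayer, is therefore false for every unstressed one.
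\end{remark}

Put $W_\xi(g):=V_\xi(g)-t\cdot g$ and $W(g):=V(g)-t\cdot g$. For $v\in\cU_0$, the sum $\sum_\xi Dv(\xi)$ equals $D$ applied to the periodization of $v$. Part (1) therefore gives $\sum_\xi t\cdot\me v=0$, and
\begin{equation}\label{eq:energy}
\cE(\bu)=\tfrac12\cB(\bu,\bu)+\sum_\xi W_\xi(g(\xi)).
\end{equation}
This formula extends $\cE$ to a $C^2$ functional on $\cU$. We define the excess tensions and the stress by
\[
s(\xi):=\nabla W_\xi(g(\xi)),\qquad \sigma(\xi):=\sum_bs_b(\xi)\,\rho_b\otimes\rho_b .
\]
For an arbitrary displacement $\bu$ and $\bv\in\cU_0$, with $\dot g_b:=D_b\by\cdot D_b\bv$, the variations are the finite sums
\begin{align*}
\la\delta\cE(\bu),\bv\ra&=\cB(\bu,\bv)+\la s,\dot g\ra,\\
\la\delta^2\cE(\bu)\bv,\bv\ra&=\cB(\bv,\bv)+\sum_{\xi,b}s_b|D_b\bv|^2+\sum_\xi\nabla^2V_\xi(g)\dot g\cdot\dot g .
\end{align*}
We call $\bu$ an \emph{equilibrium} if the first variation vanishes on $\cU_0$, and a \emph{stable} equilibrium if in addition the second is nonnegative there. Finally, we set
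\[
A(r):=\sum_{|\xi|\le r}|D\bu(\xi)|^2,\qquad N(\bu)^2:=\|g\|^2+\|D^2\bu\|^2 .
\]
We call $A$ the \emph{excess area}, since for small slopes its out-of-plane part is comparable to the area by which the sheet exceeds its projection. It is bounded exactly when $\bu\in\cU$. The quantity $N$ measures stretching and bending, and is unchanged by rigid motions of $\by$.

\begin{theorem}[Decay of Equilibria]\label{th:decay}
(i) Every equilibrium $\bu=(u,w)\in\cU$ satisfies
\begin{equation}\label{eq:decay}
|Du(\xi)|+|Dw(\xi)|^2+|D^2w(\xi)|\le C(1+|\xi|)^{-2}.
\end{equation}

(ii) For each $N_0$ there is $\Gamma>0$ with the following property. A stable equilibrium with $N(\bu)\le N_0$ and
\begin{equation}\label{eq:growth}
A(r)=O\big(re^{-\Gamma\sqrt{\log r}}\big)\qquad\text{as }r\to\infty
\end{equation}
belongs to $\cU$, and hence satisfies~\eqref{eq:decay}.
\end{theorem}

In particular, if a stable equilibrium with $N(\bu)<\infty$ satisfies $|D\bu|=O(|\xi|^{-1/2-\delta})$ for some $\delta>0$, then it satisfies $|D\bu|=O(|\xi|^{-1})$.

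The cell problem is a global minimization, for which we need a global bound.

\begin{assumption}\label{as:coer}
There are $c,C>0$ such that $\cE(\bu)\ge cN(\bu)^2-C$ for all $\bu\in\cU_0$.
\end{assumption}

Let $B_L$ be the disc of radius $L$ about the origin. Under Assumption~\ref{as:coer},
\[
E_L:=\min\{\cE(\bu):\bu=0\text{ outside }B_L\}
\]
is attained at some $\bu_L$, and decreases to $E_\infty:=\inf_{\cU_0}\cE>-\infty$. A \emph{limit state} is a deformation $\by$ such that $D\by_L\to D\by$ pointwise along a sequence $L\to\infty$. Since $N(\bu_L)$ is bounded, limit states exist, and they are stable equilibria with finite $N$.

\begin{theorem}[Dichotomy for the Cell Problem]\label{th:cell}
Under Assumption~\ref{as:coer}, exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\cE$ has a minimizer in $\cU$, and $0\le E_L-E_\infty\le CL^{-2}$.
\item[(b)] $\cE$ has no minimizer in $\cU$, and there is $\Gamma>0$ such that
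\[
E_L-E_\infty\ge e^{-\Gamma\sqrt{\log L}}\qquad\text{for all large }L .
\]
Moreover, for every limit state $\by$ and every orthogonal $3\times3$ matrix $O$, the displacement $O\by-x$ violates~\eqref{eq:growth}.
\end{enumerate}
\end{theorem}

To exhibit alternative (b) we use \emph{misfit defects}. Given a finitely supported $m:\cL\to(-\infty,1)$, let
\begin{equation}\label{eq:misfit}
V_\xi(g):=t\cdot g+W\Big(\big(g_b+\tfrac12m(\xi)|\rho_b|^2\big)_{b\in\cR}\Big).
\end{equation}
The cell at $\xi$ then has natural area $1-m(\xi)$, so the defect removes the area $\sum_\xi m(\xi)$.

Section~\ref{s:prelim} defines the elasticity tensor $\CC$ and the quartic form $\varkappa(k)$ that gives the bending stiffness of long waves. We call the host \emph{isotropic} if $\CC$ is isotropic, with Young's modulus $Y$, and $\varkappa(k)=\kappa|k|^4$.

\begin{theorem}[A Critical Area]\label{th:threshold}
Suppose that $W(g)\ge c|g|^2$ for some $c>0$. There are constants $\Omega_{\rm c}$ and $C_0$, depending only on the host, such that every misfit defect with
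\[
\sum_\xi m(\xi)-C_0\sum_\xi m(\xi)^2>\Omega_{\rm c}
\]
satisfies Assumption~\ref{as:coer} and falls under alternative (b). For an isotropic host one may take
\[
\Omega_{\rm c}=12\pi\kappa/Y .
\]
\end{theorem}

\begin{remark}
Spreading a fixed area over many sites makes $\sum m^2$ as small as we like. So any area above $\Omega_{\rm c}$ leads to (b), even with an arbitrarily small misfit per site. The values $\kappa\approx1.4$\,eV and $Y\approx21$\,eV/\AA$^2$ give $12\pi\kappa/Y\approx2.5$\,\AA$^2$, while graphene has $2.6$\,\AA$^2$ per atom. Appendix~\ref{app:example} gives an isotropic honeycomb model to which all three theorems apply.
\end{remark}

\section{Preliminaries}\label{s:prelim}

We write $a\lesssim b$ for $a\le Cb$. The maximum of $|f|$ over a ball of fixed radius about $\xi$ is denoted by $f^\sharp(\xi)$; the radius depends only on $\cM$ and $\cR$. A smooth field $\chi$ on $\R^2$ has \emph{order $p$ at scale $R\ge1$} if it is supported in $B_R$ and $|\nabla^j\chi|\le C_jR^{p-j}$ for all $j\ge0$. Implied constants may depend on the $C_j$.

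\subsection{Finite differences}
The inequalities of Poincar\'e and Ladyzhenskaya carry over to the lattice by piecewise affine interpolation. Let $\chi_R$ be a cutoff of order $0$ at scale $2R$ that equals one on $B_R$, and let
\[
T_Rf:=\chi_R(f-c_R),
\]
where $c_R$ is the mean of $f$ over $B_{2R}\setminus B_R$. By Poincar\'e's inequality, the $\ell^p$ norm of $DT_Rf$ near this annulus is controlled by that of $Df$. In particular $T_Rf\to f$ in $\cU$ for $f\in\cU$, so $\cU_0$ is dense in $\cU$.

A \emph{local operator} is a linear map from functions on $\cM$ to functions on $\cL$, or between functions on $\cL$, that has finite range and commutes with translations by $\cL$. The next lemma is proved in Appendix~\ref{app:alg}.

\begin{lemma}\label{lem:alg}
(i) A local operator that annihilates affine functions is a finite linear combination of translates of the components of $D^2$. If it annihilates all homogeneous functions, it is such a combination of the operators $D_iD_b$.

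(ii) There is a local operator $\mathbb{B}$ such that $\cB(f,f')=\la\mathbb{B}D^2f,D^2f'\ra$ whenever one of $f,f'$ lies in $\cU_0$ or both lie in $\cU$.
\end{lemma}

Part (i) gives
\begin{equation}\label{eq:DG}
|D_bf-\mG f\rho_b|+|D_iD_bf|\lesssim(D^2f)^\sharp .
\end{equation}
For smooth $\chi$, the identity $\chi f=\chi(\xi)f+f(\xi)(\chi-\chi(\xi))+(\chi-\chi(\xi))(f-f(\xi))$ gives
\begin{equation}\label{eq:product}
|D^2(\chi f)-\chi D^2f|\lesssim(\nabla\chi)^\sharp(Df)^\sharp+(\nabla^2\chi)^\sharp f^\sharp .
\end{equation}
Suppose that $|\nabla^j\chi|\lesssim R^{-j}$ and that $\nabla\chi$ has compact support. The commutator of $\mathbb{B}$ with $\chi$ is $O(R^{-1})$, so part (ii) and~\eqref{eq:product} yield
\begin{equation}\label{eq:comm}
\begin{gathered}
|\cB(\chi f,f')-\cB(f,\chi f')|\lesssim[f]\,\|D^2f'\|+\|D^2f\|\,[f'],\\
[f]:=R^{-1}\|Df\|+R^{-2}\|f\| .
\end{gathered}
\end{equation}
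In~\eqref{eq:comm} all norms are taken over a neighbourhood of fixed width of $\operatorname{supp}\nabla\chi$. The estimate applies if $\chi$ has compact support or if $f,f'\in\cU$.

\subsection{Lattice Green's functions}\label{s:green}
Let $\hat f(k)=\sum_\xi e^{-ik\cdot\xi}f(\xi)$, with $k$ in the Brillouin zone. A periodic symbol has \emph{degree $p$} if it is smooth away from $k=0$ and its derivatives of order $j$ are $O(|k|^{p-j})$. Degrees add under multiplication.

As in~\cite{OO}, we describe $f$ by its restriction $f_0$ to $\cL$ and its shifts $q$. In these variables the symbol of $D$ has blocks of degrees $(1,0)$, and that of $D^2$ has blocks of degrees $(2,0)$. Let $\mL(k)$ be the symbol $\mathsf{H}(k)$ of $\cH$, with $p=1$, or the symbol $\mB(k)$ of $\cB$, with $p=2$. Its entries are trigonometric polynomials. By Lemma~\ref{lem:alg} and Assumption~\ref{as:stab},
\[
\mL_{00}=O(|k|^{2p}),\qquad\mL_{0q}=O(|k|^p),\qquad\mL(k)\gtrsim\operatorname{diag}(|k|^{2p}I,I).
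\]
Hence $\mL_{qq}^{-1}$ is smooth, and the Schur complement $\mQ:=\mL_{00}-\mL_{0q}\mL_{qq}^{-1}\mL_{q0}$ is smooth and comparable to $|k|^{2p}$. In
\begin{equation}\label{eq:schur}
\mL^{-1}=\begin{pmatrix}\mQ^{-1}&-\mQ^{-1}\mL_{0q}\mL_{qq}^{-1}\\
-\mL_{qq}^{-1}\mL_{q0}\mQ^{-1}&\mL_{qq}^{-1}+\mL_{qq}^{-1}\mL_{q0}\mQ^{-1}\mL_{0q}\mL_{qq}^{-1}\end{pmatrix}
\end{equation}
the diagonal blocks therefore have degrees $-2p$ and $0$, and the other two have degree $-p$. For $\mL=\mB$ we write $\mQ(k)=\varkappa(k)+O(|k|^5)$ with a quartic form $\varkappa$.

For $F\in\ell^2$ let $v\in\cU$ solve $\cH(v,\cdot)=\la F,D\,\cdot\,\ra$, and set $\cP F:=Dv$.

\begin{lemma}\label{lem:green}
(i) $\cP$ is a convolution operator with bounded symbol and with kernel $O((1+|\xi|)^{-2})$. If $F$ has order $0$ at scale $R$, then $|\cP F(\xi)|\lesssim R^2/(R^2+|\xi|^2)$.

(ii) For each $\xi\in\cL$ and each unit vector $a$ there is a scalar function $\psi$ such that $\cB(f,\psi)=a\cdot D^2f(\xi)$ for all $f\in\cU_0$, and
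\[
|D\psi(\zeta)|\lesssim(1+|\zeta-\xi|)^{-1},\qquad|D^2\psi(\zeta)|\lesssim(1+|\zeta-\xi|)^{-2}.
\]
\end{lemma}

\begin{proof}
Split a symbol of degree $p\in\{0,-1\}$ into smooth pieces supported where $|k|\approx2^{-l}$. Integration by parts bounds the kernel of each piece by $C2^{-l(p+2)}(1+2^{-l}|\xi|)^{-3}$. The sum over $l$ is $O((1+|\xi|)^{-2-p})$.

By~\eqref{eq:schur}, the symbol $\hat D\mathsf{H}^{-1}\hat D^*$ of $\cP$ has degree $0$. This proves the first claim of (i), and the second for $|\xi|\ge2R$. For $|\xi|<2R$ we use $|\hat F(k)|\lesssim R^2(1+R|k|)^{-3}$, which gives $|\cP F|\lesssim\|\hat F\|_{L^1}\lesssim1$.

For (ii) let $\xi=0$ and $(\hat\psi_0,\hat q):=\mB^{-1}(\widehat{D^2})^*a$. The two blocks have degrees $-2$ and $0$. We define $\psi_0$ by the inversion formula with $e^{ik\cdot\zeta}-1$ in place of $e^{ik\cdot\zeta}$. Then $D\psi$ and $D^2\psi$ have symbols of degrees $-1$ and $0$, and the identity follows from Plancherel's theorem.
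\end{proof}

\subsection{The Cauchy--Born tensor}
On periodic functions that vanish on $\cL$, the form $h$ equals $\mathsf{H}_{qq}(0)$ and is positive definite. Hence for each $F\in\R^{2\times2}$ there is a unique such function $q^F$ for which $z^F:=Fx+q^F$ is $h$-orthogonal to all periodic functions. The elasticity tensor is defined by $\CC F:F':=h(z^F,z^{F'})$. Thus
\begin{equation}\label{eq:CB}
h(Fx+q,z^{F'})=\CC F:F'\qquad\text{for every periodic }q .
\end{equation}
By Assumption~\ref{as:stab}(1), the sum involving $t$ in $h$ vanishes when one argument is affine:
\begin{equation}\label{eq:haff}
h(Fx,z)=\mK\me(Fx)\cdot\me z,\qquad\me(Fx)_b=\rho_b\cdot F\rho_b .
\end{equation}
So $\CC$ annihilates skew matrices. By Assumption~\ref{as:stab}(3) it is positive definite on symmetric matrices, and $\CC^{-1}$ denotes its inverse there. In the isotropic case $1/Y=\CC^{-1}(n\otimes n):(n\otimes n)$ for unit vectors $n$.

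\section{Proof of Theorem~\ref{th:decay}}\label{s:decay}

We first write the equilibrium equations as a linear system with a quadratic residual and deduce part (i). The rest of the section proves part (ii), in a form that also applies to the minimizers $\bu_L$.

\subsection{Linearized Equations}
For $(v,\psi)\in\cU_0$ the first variation splits as
\begin{align}
\la\delta\cE(\bu),(v,0)\ra&=\cH(u,v)-\la f,Dv\ra,\qquad
f_b:=-(s-\mK\me u)_b\,\rho_b-s_bD_bu,\label{eq:lin1}\\
\la\delta\cE(\bu),(0,\psi)\ra&=\cB(w,\psi)+\sum_{\xi,b}s_bD_bw\,D_b\psi .\label{eq:lin2}
\end{align}
From now on $f$ denotes this residual. Suppose that $D\bu$ is bounded. Outside the core $s=\mK g+O(|g|^2)$, so there
\begin{equation}\label{eq:res}
|s|\lesssim|Du|+|Dw|^2,\qquad|s-\mK\me u|+|f|\lesssim|D\bu|^2 .
\end{equation}
More precisely, $f=f'+f''$ outside the core, where $f'$ is a fixed quadratic expression in $Dw$ and $|f''|\lesssim|Du|^2+|Dw|^4$.

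\subsection{Decay in the Energy Space}

\begin{proof}[Proof of Theorem~\ref{th:decay}(i)]
Constants may depend on $\bu$, and $R$ is large. By density, \eqref{eq:lin1} and~\eqref{eq:lin2} vanish for all test functions in $\cU$. Thus $Du=\cP f$, and $f\in\ell^1$. Set
\[
d:=|Du|+|Dw|^2+|D^2w|,\qquad X(R):=\|d\|_{\ell^2(|\xi|\ge R)},\qquad\delta_R:=\|D\bu\|_{\ell^2(|\xi|\ge R)} .
\]
Then $X(R)<\infty$ and $\delta_R\to0$.

\emph{Part I: decay in the mean.} Ladyzhenskaya's inequality, applied to $Dw$ times a cutoff, and~\eqref{eq:DG} give
\begin{equation}\label{eq:lady}
\|Dw\|^2_{\ell^4(|\xi|\ge2R)}\lesssim\delta_R\big(X(R)+R^{-1}\big).
\end{equation}
Split $f$ at $|\xi|=2R$. We use the $\ell^2$ boundedness of $\cP$ for the outer part and the kernel bound for the inner part:
\[
\|Du\|_{\ell^2(|\xi|\ge4R)}\lesssim\|f\|_{\ell^2(|\xi|\ge2R)}+R^{-1}\|f\|_{\ell^1}
\lesssim\delta_RX(R)+R^{-1}.
\]
Next let $\chi$ vanish on $B_{3R}$ and equal one outside $B_{4R}$. Subtract from $w$ its mean over $B_{4R}\setminus B_{3R}$, so that $[w]+[\chi w]\lesssim\delta_R/R$. By Assumption~\ref{as:stab} and~\eqref{eq:comm},
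\[
\gamma\|D^2(\chi w)\|^2\le\cB(\chi w,\chi w)\le\cB(w,\chi^2w)+C\delta_RR^{-1}\big(X(R)+R^{-1}\big).
\]
By~\eqref{eq:lin2}, \eqref{eq:res} and Poincar\'e's inequality in $\ell^4$, we have $|\cB(w,\chi^2w)|\lesssim X(R)\|Dw\|^2_{\ell^4(|\xi|\ge2R)}$. Together with~\eqref{eq:lady}, these estimates give
\[
X(5R)\lesssim\delta_R^{1/2}X(R)+R^{-1}.
\]
For large $R$ this means $5R\,X(5R)\le\frac12RX(R)+C$. Hence $X(R)\lesssim R^{-1}$.

\emph{Part II: pointwise decay.} Let $Z=Z(R):=2+R^2\sup_{|\xi|\ge R}d(\xi)$, which is finite. For $|\xi|\ge2R$,
\begin{equation}\label{eq:pot}
\sum_{|\zeta-\xi|\le R}\frac{d(\zeta)}{1+|\zeta-\xi|}\lesssim\frac{\log Z}{R}.
\end{equation}
Indeed, the terms with $1+|\zeta-\xi|\le R/Z$ contribute $O(R^{-1})$, and the others are estimated by Cauchy--Schwarz and Part I. The potential estimate~\cite[Lemma 7.16]{GT} bounds the deviation of a function $G$ at $\xi$ from its mean over a disc by $C\int|\nabla G(x)|\,|x-\xi|^{-1}dx$. We apply it to the interpolant of $Dw$ on the disc of radius $R/2$ about $\xi$, where the mean is $O(R^{-1})$. By~\eqref{eq:DG} and~\eqref{eq:pot},
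\[
|Dw(\xi)|\lesssim R^{-1}\log Z\qquad\text{for }|\xi|\ge2R .
\]

Let $|\xi|\ge4R$. Let $\chi$ now equal one within distance $R/4$ of $\xi$ and vanish beyond distance $R/2$. Take $\psi$ from Lemma~\ref{lem:green}(ii), and subtract from $w$ and $\psi$ their means over the annulus between these radii. All four quantities on the right of~\eqref{eq:comm} are then $O(R^{-1})$, so
\[
a\cdot D^2w(\xi)=\cB(\chi w,\psi)=\cB(w,\chi\psi)+O(R^{-2}).
\]
Since $|D(\chi\psi)(\zeta)|\lesssim(1+|\zeta-\xi|)^{-1}$, equations~\eqref{eq:lin2} and~\eqref{eq:pot} give
\[
|D^2w(\xi)|\lesssim R^{-2}\log^2Z\qquad\text{for }|\xi|\ge4R .
\]

Finally let $|\xi|\ge6R$, keep the same $\chi$, and write
\[
f=(1-\chi)f+\chi f''+\chi f'(\xi)+\chi\big(f'-f'(\xi)\big).
\]
We estimate the four contributions to $Du(\xi)=\cP f(\xi)$ by Lemma~\ref{lem:green}(i). The first is $O(R^{-2}\|f\|_{\ell^1})$, the second is $O(X(R)^2)$, and the third is $O(R^{-2}\log^2Z)$. On the support of $\chi$ we have $|f'(\zeta)-f'(\xi)|\lesssim|\zeta-\xi|R^{-3}\log^3Z$, so the fourth is $O(R^{-2}\log^3Z)$.

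Altogether $Z(6R)\le C\log^3Z(R)\le\frac12Z(R)+C'$. So $Z$ is bounded along a geometric sequence of radii, which proves~\eqref{eq:decay}.
\end{proof}

\subsection{Averages of the Stress}
Let $c_V$ be a bound for the operator norms of all $\nabla^2V_\xi$. We call $\bu$ \emph{$\eta$-stable} if, for all $\bv\in\cU_0$,
\begin{gather}
|\la\delta\cE(\bu),\bv\ra|\le\eta\|D\bv\|,\label{eq:eta1}\\
\cB(\bv,\bv)+\sum_{\xi,b}s_b|D_b\bv|^2+c_V\|\dot g\|^2\ge-\eta\|D\bv\|_{\ell^4}^2 .\label{eq:eta2}
\end{gather}
Stable equilibria are $0$-stable.

For the rest of this section $\bu$ is $\eta$-stable, $N(\bu)\le N_0$, and $A(r)=O(r)$. Implied constants depend on the potentials and on $N_0$, but not on $\eta$ or on the constant in $A(r)=O(r)$. The bound on $N$ gives $|D\bu|\lesssim1$ and $\|s\|\lesssim1$. We set
\[
\mu:=\tfrac12(\mG\bu)^\top\mG\bu,\qquad
\bA(R):=1+\sum_\xi\frac{R^2}{R^2+|\xi|^2}\,|D\bu(\xi)|^2 .
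\]
The $2\times2$ matrix $\mu$ is positive semidefinite, and $\bA(R)\le\bA(2R)\le4\bA(R)$.

\begin{lemma}\label{lem:moment}
If the matrix field $\eps$ has order $0$ at scale $R$, then $|\sum_\xi\sigma:\eps|\lesssim\bA(R)+\eta R$.
\end{lemma}

\begin{proof}
By~\eqref{eq:res}, $\sum_\xi\sigma:\eps=\la F,Du\ra+O(\bA(R))$, where
\begin{equation}\label{eq:Feps}
F_b(\xi):=\big(\mK\me(\eps(\xi)x)\big)_b\,\rho_b .
\end{equation}
Let $Dv=\cP F$, so that $|Dv|\lesssim R^2/(R^2+|\xi|^2)$ by Lemma~\ref{lem:green}. Test the equation for $v$ with $T_ru$, and~\eqref{eq:eta1} with $(T_rv,0)$. Since $A(r)=O(r)$ and $Dv=O(|\xi|^{-2})$, we may let $r\to\infty$. With~\eqref{eq:lin1} we obtain
\[
|\la F,Du\ra|=|\cH(u,v)|\le\eta\|Dv\|+|\la f,Dv\ra|\lesssim\eta R+\bA(R).\qedhere
\]
\end{proof}

The next lemma expresses force balance, the Cauchy--Born law and compatibility in one identity.

\begin{lemma}\label{lem:identity}
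Let the vector field $v$ have order $1$, and the function $\varphi$ order $2$, at scale $R$. Then
\[
\Big|\sum_\xi\cof\nabla^2\varphi:\mu+\sum_\xi\sigma:\big(\nabla v-\CC^{-1}\cof\nabla^2\varphi\big)\Big|
\lesssim\bA(R)^{1/2}+\eta R .
\]
\end{lemma}

\begin{proof}
We write $\simeq$ for equality up to an error of the stated size. Over the sites near $B_R$, the sums of $R^{-1}|s|$, $R^{-1}|D\bu|$, $|s||D\bu|$, $|g|^2$ and $|D\bu|(D^2\bu)^\sharp$ are all $\simeq0$, by Cauchy--Schwarz.

\emph{Force balance.} We have $D_bv=\nabla v\,\rho_b+O(R^{-1})$ and $|\cB(u,v)|\lesssim\|D^2u\|\|D^2v\|\lesssim1$. Hence~\eqref{eq:eta1} gives $\sum\sigma:\nabla v\simeq0$.

\emph{Cauchy--Born law.} Let $\eps:=\CC^{-1}\cof\nabla^2\varphi$. We test~\eqref{eq:eta1} with the in-plane function $x\mapsto q^{\eps(x)}(x)$, whose differences at $\xi$ are $Dq^{\eps(\xi)}+O(R^{-1})$. Adding the result to $\sum\sigma:\eps$, and replacing $s$ by $\mK g$, we find
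\[
\sum_\xi\sigma:\eps\simeq\sum_\xi\Big(\sum_bt_b\,D_bu\cdot D_bq^{\eps(\xi)}+\mK g\cdot\me z^{\eps(\xi)}\Big).
\]
By~\eqref{eq:DG} we may replace $\frac12|D_b\bu|^2$ in $g_b$ by $\rho_b\cdot\mu\rho_b$. Let $u^\xi$ be the homogeneous function with the same discrete gradient and shifts as $u$ at $\xi$. By Lemma~\ref{lem:alg}(i), $Du(\xi)-Du^\xi$ is a combination of translates of $D_iDu$. Summation by parts moves $D_i$ onto $\eps$, so we may also replace $Du(\xi)$ by $Du^\xi$. By Assumption~\ref{as:stab}(1), the summand has become $h(u^\xi+\mu(\xi)x,z^{\eps(\xi)})$. Now~\eqref{eq:CB} gives
\[
\sum_\xi\sigma:\eps\simeq\sum_\xi\cof\nabla^2\varphi:(\mG u+\mu).
\]

\emph{Compatibility.} The field $\cof\nabla^2\varphi$ is divergence free, so its discrete divergence is $O(R^{-2})$. Summation by parts and Poincar\'e's inequality give $\sum\cof\nabla^2\varphi:\mG u\simeq0$. The three relations combine to the claim.
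\end{proof}

\subsection{A Bound on Compression}
A flat sheet under compression is unstable to corrugation. A sheet that is already wrinkled is stiffer, because a new corrugation stretches it. We show that only the wrinkles of comparable wavelength matter, and choose a wavelength at which there are few.

\begin{lemma}\label{lem:compress}
Let $a$ have order $0$ at scale $R$. Let $\vartheta$ be smooth near $\operatorname{supp}a$, with $|\nabla^j\vartheta|\lesssim R^{1-j}$ for $j\ge1$. If $\bA(R)\le R$, then for every integer $n\ge1$,
\[
\sum_\xi a^2\,\sigma:\nabla\vartheta\otimes\nabla\vartheta\ge-C\Big(\frac{\bA(R)}{n}+16^n+\eta R\Big).
\]
\end{lemma}

\begin{proof}
The left side is $O(R)$, so we may assume $R\ge4^n$. We write $\bA=\bA(R)$. Lattice norms are taken over the sites within a fixed distance of $B_R$.

\emph{Step 1: choice of the wavelength.} Interpolate $\bu|_\cL$ piecewise affinely, subtract its mean $c$ over $B_{2C'R}$, and multiply by a cutoff that equals one on $B_{C'R}$. Here $C'$ is a large fixed constant. This gives a compactly supported $\tilde\bu$ with $|\nabla\tilde\bu|\lesssim1$ and $\|\nabla\tilde\bu\|_{L^2}^2\lesssim\bA$. Let $\bar\bu=(\bar u,\bar w)$ be its convolution with a Gaussian of width $1/\lambda$. By Plancherel's theorem,
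\[
\lambda^2\|\tilde\bu-\bar\bu\|_{L^2}^2+\lambda^{-2}\|\nabla^2\bar\bu\|_{L^2}^2
\lesssim\int\min\Big(\frac{\lambda}{|k|},\frac{|k|}{\lambda}\Big)^2\,|\widehat{\nabla\tilde\bu}|^2\,dk .
\]
The sum of the right side over a dyadic sequence of $\lambda$ is $O(\bA)$. So we can choose $\lambda=\nu/R\le1$, with $\nu\in\{2^{n+1},2^{n+2},\dots,4^n\}$, for which the left side is $O(\bA/n)$. Young's inequality gives, for $j\ge1$,
\[
|\nabla^j\bar\bu|\lesssim\lambda^{j-1},\qquad
\|(\nabla^j\bar\bu)^\sharp\|\lesssim\lambda^{j-1}\bA^{1/2},\qquad
|\nabla\bar\bu|\lesssim\lambda\bA^{1/2}.
\]
Put $\br:=\bu-c-\bar\bu$ on $\cM$, and
\[
\beta:=\lambda\br^\sharp+\lambda^{-1}(\nabla^2\bar\bu)^\sharp+\lambda(\nabla\bar\bu)^\sharp+\lambda(D\bu)^\sharp .
\]
Then $\beta\lesssim1$. A local maximum is bounded by the local $L^2$ norm plus the local maximum of the gradient, and $|\bu-c-\tilde\bu|\lesssim(D\bu)^\sharp$. Using also $1\le\bA\le R$, we obtain
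\begin{equation}\label{eq:beta}
\|\beta\|^2\lesssim\bA/n+\lambda^2\bA,\qquad\lambda^2\bA\le\lambda^2\bA^2\le\nu^2\le16^n .
\end{equation}

\emph{Step 2: the test function.} Let $\psi:=\lambda^{-1}ae^{i\lambda\vartheta}$, so that $|\nabla^j\psi|\lesssim\lambda^{j-1}$. Define a skew matrix field and a complex test function by
\[
\mJ:=e_3\otimes\nabla\psi-\nabla\psi\otimes e_3,\qquad
\bv:=\psi e_3+\mJ\br-\psi\nabla\bar w .
\]
The second term of $\bv$ rotates the short wrinkles together with the corrugation. The third makes the corrugation normal to the long wrinkles. With $\psi_b:=\rho_b\cdot\nabla\psi(\xi)$,
\begin{equation}\label{eq:Dv}
D_b\bv=(D_b\psi)e_3+\mJ\big(D_b\bu-\nabla\bar\bu\,\rho_b\big)-\psi_b\nabla\bar w+O(\beta),
\qquad D_b\psi=\psi_b+O(\lambda).
\end{equation}
We multiply by $D_b\by=\rho_b+D_b\bu$. Since $\rho_b\cdot\mJ x=-\psi_bx_3$ for $x\in\R^3$, and $D_b\bu\cdot\mJ D_b\bu=0$,
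\begin{align*}
\dot g_b&=\psi_bD_bw-\psi_b(D_bw-\rho_b\cdot\nabla\bar w)-\psi_b\,\rho_b\cdot\nabla\bar w
+O\big(\beta+|D\bu||\nabla\bar\bu|\big)\\
&=O\big(\beta+|D\bu||\nabla\bar\bu|\big).
\end{align*}
By~\eqref{eq:beta}, $\|\dot g\|^2\lesssim\bA/n+\lambda^2\bA^2\le\bA/n+16^n$.

\emph{Step 3: the other terms.} By~\eqref{eq:product},
\[
\|D^2(\mJ\br)\|\lesssim\|D^2\br\|+\lambda\|D\br\|+\lambda^2\|\br\|\lesssim1+\lambda\bA^{1/2}.
\]
Also $\|D^2\psi\|\lesssim\nu$ and $\|D^2(\psi\nabla\bar w)\|\lesssim\lambda\bA^{1/2}$. Thus $\|D^2\bv\|^2\lesssim16^n$, and this bounds the term $\cB$ in~\eqref{eq:eta2}. From~\eqref{eq:Dv} we get $|D\bv|\lesssim1$, hence $\|D\bv\|_{\ell^4}^2\lesssim R$, and
\[
\Big|\sum_{\xi,b}s_b\big(|D_b\bv|^2-|\psi_b|^2\big)\Big|
\lesssim\|s\|\,\big\|\lambda+|D\bu|+|\nabla\bar\bu|+\beta\big\|\lesssim\nu+\bA^{1/2}.
\]
Note that $\bA^{1/2}\le\bA/n+n$. Finally,
\[
\sum_bs_b|\psi_b|^2=a^2\sigma:\nabla\vartheta\otimes\nabla\vartheta+\nu^{-2}\sigma:\big(R^2\nabla a\otimes\nabla a\big).
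\]
By Lemma~\ref{lem:moment}, the last term sums to $O(\bA/n+\eta R)$. Applying~\eqref{eq:eta2} to the real and imaginary parts of $\bv$, and adding, proves the lemma.
\end{proof}

\subsection{Growth of the Excess Area}
Theorem~\ref{th:decay}(ii) is case (I) of the following result.

\begin{proposition}\label{prop:area}
For each $N_0$ there are $\Gamma$ and $A_*$ with the following property. Let $N(\bu)\le N_0$ and $R_0\ge1$. Then $A(R_0)\le A_*$ in each of these cases:
\begin{enumerate}
\item[(I)] $\bu$ is a stable equilibrium that satisfies~\eqref{eq:growth};
\item[(II)] $\bu$ vanishes outside $B_L$ and is $\eta$-stable with $\eta\le e^{-\Gamma\sqrt{\log L}}$, and $L$ is large enough in terms of $R_0$ and $N_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (I) we have $\eta=0$, and terms containing $\eta$ are to be omitted.

\emph{Part I: an inequality between scales.} Let $R\ge1$ be such that $\bA(2^jR)\le2^jR$ for all $j\ge0$. With $\varrho:=(R^2+|x|^2)^{1/2}$ and a large constant $\Lambda$, set
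\[
\varphi:=R\varrho,\qquad v:=\Lambda\Big(1+\log\frac\varrho R\Big)\nabla\varphi,\qquad
P:=\nabla v-\CC^{-1}\cof\nabla^2\varphi .
\]
Direct computation gives
\[
\cof\nabla^2\varphi=\frac{R}{\varrho^3}\big(R^2I+x\otimes x\big),\qquad
\nabla v=\frac{\Lambda R}{\varrho}I+\Lambda\log\frac\varrho R\cdot\frac{R}{\varrho^3}\big(R^2I+x^\perp\otimes x^\perp\big).
\]
So $\cof\nabla^2\varphi$ is positive, bounded by $R/\varrho$, and at least $I/3$ on $B_R$. We fix $\Lambda$, depending only on $\CC$, so large that $\Lambda(R/\varrho)I-\CC^{-1}\cof\nabla^2\varphi\ge(R/\varrho)I$.

Take a dyadic partition of unity $\sum_{j\ge0}\chi_j^2=1$, with $\chi_0$ supported in $B_{2R}$ and $\chi_j$ in $B_{2^{j+1}R}\setminus B_{2^{j-1}R}$. Put $\omega_j:=(1+j)2^{-j}$. The fields $\chi_j^2v/\omega_j$ and $\chi_j^2\varphi/\omega_j$ have orders $1$ and $2$ at scale $2^{j+1}R$, uniformly in $j$ and $R$.

We claim that $\chi_j^2P/\omega_j$ is a sum of a bounded number of terms $a^2\nabla\vartheta\otimes\nabla\vartheta$, each admissible in Lemma~\ref{lem:compress} at that scale. Recall Nash's decomposition~\cite{Nash}: on a compact set of positive definite matrices one has $M=\sum_ia_i(M)^2n_i\otimes n_i$, with finitely many fixed vectors $n_i$ and smooth $a_i$. (Near a given $M$ three vectors suffice, and one patches with a partition of unity.) For $j=0$ this applies to $P$, with linear phases $\vartheta=n_i\cdot x$. For $j\ge1$ it applies to $(\varrho/R)P$ once the term containing $x^\perp\otimes x^\perp$ is removed. For that term we use $x^\perp=|x|^2\nabla\theta$, where $\theta$ is the polar angle, and take $\vartheta=2^jR\theta$ on two angular patches. This proves the claim.

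Now apply Lemma~\ref{lem:identity} to $(\chi_j^2v,\chi_j^2\varphi)$ and Lemma~\ref{lem:compress} to $\chi_j^2P$, and sum over $j\le J$. The terms in which a derivative falls on $\sum_{j\le J}\chi_j^2$ are supported in $|x|\ge2^JR$. In case (II) they vanish for $J=\lceil\log_2L\rceil+1$. In case (I) they are $O(\omega_J\bA(2^JR))$ by Lemma~\ref{lem:moment}, and tend to zero as $J\to\infty$ by~\eqref{eq:growth}. By~\eqref{eq:DG}, $A(R)\lesssim1+\sum_{|\xi|\le R}\tr\mu$. Since $\mu\ge0$, we conclude that
\[
A(R)\lesssim\sum_{j\ge0}\omega_j\Big(\frac{\bA(2^jR)}{n_j}+16^{n_j}\Big)+\eta R\log^2L
\]
for any integers $n_j\ge1$. Moreover $\bA(R)\lesssim1+\sum_{l\ge0}4^{-l}A(2^lR)$ and $\sum_{l\le j}4^{-l}\omega_{j-l}\le2\omega_j$. Write $\bA_l:=\bA(2^l)$. If $\bA_l\le2^l$ for all $l\ge i$, then for any integers $n_l\ge1$,
\begin{equation}\label{eq:scales}
\bA_i\le C_1\sum_{j\ge0}\omega_j\Big(\frac{\bA_{i+j}}{n_{i+j}}+16^{n_{i+j}}\Big)+C_1\eta\,2^i\log^2L .
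\end{equation}
The constant $C_1$ depends only on the potentials and on $N_0$.

\emph{Part II: a comparison function.} Let $\Theta(\tau):=2^\tau e^{-\Gamma_0\sqrt\tau}$. For $\tau\ge1$, the difference $\sqrt{\tau+j}-\sqrt\tau$ is at least $j/(3\sqrt\tau)$ if $j\le\tau$, and at least $\sqrt j/3$ if $j>\tau$. Hence
\[
\sum_{j\ge0}\omega_j\frac{\Theta(\tau+j)}{\tau+j}
=\Theta(\tau)\sum_{j\ge0}\frac{1+j}{\tau+j}\,e^{-\Gamma_0(\sqrt{\tau+j}-\sqrt\tau)}
\le C\Big(\frac1\tau+\frac1{\Gamma_0^2}\Big)\Theta(\tau),
\]
with an absolute constant $C$. We choose first $\Gamma_0$ and then an integer $\tau_0$ so large that, for $\tau\ge\tau_0$, the function $\Theta$ is increasing and
\begin{equation}\label{eq:Theta}
16\cdot2^{\tau/2}\le\frac{\Theta(\tau)}{\tau},\qquad
17C_1\sum_{j\ge0}\omega_j\frac{\Theta(\tau+j)}{\tau+j}\le\frac{\Theta(\tau)}2 .
\end{equation}
Set $\Gamma:=2\Gamma_0$ and $A_*:=\Theta(\tau_0)$. Fix an integer $i_0>\tau_0$ with $2^{i_0}\ge R_0$. For $l\ge i_0$ let
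\[
\tau_l:=\tau_0+l-i_0,\qquad\Theta_l:=\Theta(\tau_l),\qquad n_l:=\lceil\tau_l/8\rceil .
\]
Then $2^{l-i_0}e^{-\Gamma_0\sqrt l}\le\Theta_l\le2^{l-1}$. We show by downward induction that $\bA_l\le\Theta_l$ for all $l\ge i_0$. The case $l=i_0$ is the proposition.

\emph{Part III: the induction.} In case (I), \eqref{eq:growth} gives $\bA_l/\Theta_l\to0$, so the claim holds for all large $l$.

In case (II), apply Lemma~\ref{lem:identity} at scale $4L$ with $\varphi=|x|^2/2$ and $v=(\CC^{-1}I)x$ on $B_{2L}$. The second sum vanishes, so $\|D\bu\|^2\lesssim1+\|D\bu\|+\eta L$. Thus $\bA_l\lesssim1+\eta L$ for every $l$. Let $i_1:=\lceil\log_2L\rceil$. For large $L$, the bound on $\eta$ gives $\bA_l\le\Theta_{i_1}\le\Theta_l$ for $l\ge i_1$. It also gives $C_1\eta2^i\log^2L\le\Theta_i/2$ for $i_0\le i\le i_1$.

In both cases, suppose that the claim holds for all $l>i$, where $i\ge i_0$, and $i<i_1$ in case (II). Then $\bA_i\le\bA_{i+1}\le2\Theta_i$, so $\bA_l\le2\Theta_l\le2^l$ for all $l\ge i$. By the first inequality in~\eqref{eq:Theta},
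\[
\bA_l/n_l+16^{n_l}\le17\,\Theta_l/\tau_l\qquad(l\ge i).
\]
Now~\eqref{eq:scales} and the second inequality in~\eqref{eq:Theta} give $\bA_i\le\Theta_i$.
\end{proof}

\section{Proofs of Theorems~\ref{th:cell} and~\ref{th:threshold}}\label{s:cell}

\subsection{The Cell Problem}

\begin{lemma}\label{lem:almost}
For large $L$, the minimizer $\bu_L$ is $\eta$-stable with $\eta=C(E_L-E_\infty)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\Delta:=E_L-E_\infty\le1$. Then $\cE(\bu_L+\tau\bv)-\cE(\bu_L)\ge-\Delta$ for all $\bv\in\cU_0$ and $\tau\in\R$. If $\|D\bv\|=1$, the second derivative in $\tau$ is bounded for $|\tau|\le1$, uniformly in $L$. This gives~\eqref{eq:eta1}.

The strains of $\bu_L\pm\tau\bv$ are $g_b\pm\tau\dot g_b+\frac12\tau^2|D_b\bv|^2$. We insert them in~\eqref{eq:energy}, use $\nabla^2W_\xi\le c_V$, and add the two signs. If $X$ denotes the left side of~\eqref{eq:eta2}, we obtain
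\[
\tau^2X+\tfrac14c_V\tau^4\|D\bv\|_{\ell^4}^4\ge-2\Delta .
\]
Optimizing in $\tau$ gives~\eqref{eq:eta2}.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\by$ be a limit state and let $O$ be orthogonal. If $\bu':=O\by-x$ lies in $\cU$, then it minimizes $\cE$ over $\cU$.
\end{lemma}

\begin{proof}
We have $\cE_{\rm hom}\ge0$ on $\cU_0$. Otherwise many distant translates of one displacement would make $\cE$ unbounded below.

Let $\bu_L':=O\by_L-x$ and $\bv_L:=T_R\bu_L'$, with $R$ larger than the core. The displacement $\bu_L-O^\top\bv_L\in\cU_0$ has the same bond strains as $\bu_L'-\bv_L$. Away from a neighbourhood $\mathcal{S}_R$ of fixed width of $B_{2R}\setminus B_R$, one of $D\bv_L$ and $D(\bu_L'-\bv_L)$ vanishes. In $\mathcal{S}_R$ the site energy is linear in the differences up to a quadratic error. Hence
\[
E_L=\cE(\bv_L)+\cE_{\rm hom}(\bu_L-O^\top\bv_L)+O\big(\|D\bu_L'\|^2_{\ell^2(\mathcal{S}_R)}\big).
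\]
We drop the second term, let $L\to\infty$ along the sequence defining $\by$, and then let $R\to\infty$. This gives $\cE(\bu')\le E_\infty$. By density, $E_\infty=\inf_\cU\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cell}]
Suppose that $\bu\in\cU$ is a minimizer, and let $\bv=(v,\psi):=T_{L/2}\bu-\bu$. For large $L$, $D\bv$ vanishes on $B_{L/3}$. By Theorem~\ref{th:decay}(i) and~\eqref{eq:product},
\[
|s|+|Dv|+|D\psi|^2+|D^2\bv|+|\dot g|\lesssim(1+|\xi|)^{-2}.
\]
The first variation vanishes at $\bu$, so~\eqref{eq:energy} gives
\[
E_L-E_\infty\le\cE(\bu+\bv)-\cE(\bu)
\lesssim\|D^2\bv\|^2+\sum_\xi|s||D\bv|^2+\|\dot g\|^2+\|D\bv\|_{\ell^4}^4\lesssim L^{-2}.
\]

Now suppose that there is no minimizer in $\cU$. Let $N_0$ bound all $N(\bu_L)$, and take $\Gamma$ from Proposition~\ref{prop:area}. Assume that $E_L-E_\infty<e^{-3\Gamma\sqrt{\log L}}$ along a sequence $L\to\infty$, and extract a limit state. By Lemma~\ref{lem:almost} and case (II) of the proposition, it satisfies $A(R_0)\le A_*$ for every $R_0$. It therefore lies in $\cU$, which contradicts Lemma~\ref{lem:limit}. The last assertion of (b) follows in the same way from case (I) and Lemma~\ref{lem:limit}. So (b) holds with the constant $3\Gamma$.
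\end{proof}

\subsection{Stability of the Far Field}
Let $\bu\in\cU$ be an equilibrium, for any defect. The residual $f$ in~\eqref{eq:lin1} is summable. With $\bar f:=\sum_\xi f(\xi)$, we define the force dipole $\Pi\in\R^{2\times2}$ and the \emph{missing area} by
\begin{equation}\label{eq:Omega}
\Pi:F:=-\bar f\cdot Dz^F,\qquad\Omega(\bu):=\Pi:\CC^{-1}I .
\end{equation}
For $k\ne0$ there is a unique $a(k)\in\R^2$ such that
\[
\hat\sigma^\Pi(k):=\CC\big(a(k)\otimes k\big)+\Pi\qquad\text{satisfies}\qquad\hat\sigma^\Pi(k)k=0 .
\]
This is the Fourier transform of the continuum stress of the dipole. It is smooth and homogeneous of degree zero. Away from the origin, $\sigma^\Pi$ is therefore smooth, symmetric, homogeneous of degree $-2$, and of mean zero on circles.

\begin{lemma}\label{lem:far}
For every symmetric matrix field $\eps\in C_c^\infty(\R^2\setminus\{0\})$,
\[
\lim_{R\to\infty}\sum_\xi\sigma(\xi):\eps(\xi/R)=\int\sigma^\Pi:\eps\,dx .
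\]
\end{lemma}

\begin{proof}
Define $F$ from $\eps$ by~\eqref{eq:Feps}. Since $s-\mK\me u\in\ell^1$ and $\eps$ vanishes near $0$, the sum equals $\la F(\cdot/R),\cP f\ra+o(1)$.

Consider the symbol of $\cP$ at $k/R$, and write the Bravais component of the unknown as $-iRa$. In the variables $(a,q)$, the symbol of $D$ tends to the map $(a,q)\mapsto D((a\otimes k)x+q)$, and the symbol of $\cH$ stays uniformly positive. Hence $\hat\cP(k/R)\hat f(k/R)\to Dz_k$, where $z_k=(a\otimes k)x+q$ is determined by
\[
h(z_k,z')=\bar f\cdot Dz'\qquad\text{for all }z'=(a'\otimes k)x+q' .
\]
Taking $z'=z^{a'\otimes k}$ and using~\eqref{eq:CB} shows that $a=a(k)$. For a constant symmetric matrix $M$, equations~\eqref{eq:haff} and~\eqref{eq:CB} give
\[
\mK\me(Mx)\cdot\me z_k=h(z_k,z^M)-h(z_k,q^M)=\CC\big(a(k)\otimes k\big):M-\bar f\cdot Dq^M .
\]
This differs from $\hat\sigma^\Pi(k):M$ by a term independent of $k$. Such a term contributes a multiple of $\eps(0)=0$. The claim follows from Plancherel's theorem and dominated convergence, with the bound on $\hat F$ used in Lemma~\ref{lem:green}.
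\end{proof}

\begin{proposition}\label{prop:Omega}
There is $\Omega_{\rm c}$, depending only on the host, such that $\Omega(\bu)\le\Omega_{\rm c}$ for every defect and every stable equilibrium $\bu\in\cU$. For an isotropic host one may take $\Omega_{\rm c}=12\pi\kappa/Y$.
\end{proposition}

\begin{proof}
Let $\psi\in C_c^\infty(\R^2\setminus\{0\})$ be complex valued. Let $\psi_R$ have Bravais component $\psi_0=R\psi(\cdot/R)$ and shifts $\hat q=-\mB_{qq}(0)^{-1}\mB_{q0}(k)\hat\psi_0$. It is supported where $|x|\approx R$, and $D_b\psi_R=\rho_b\cdot\nabla\psi(\xi/R)+O(R^{-1})$. On functions with these shifts, $\cB$ has the symbol $\varkappa(k)+O(|k|^5)$.

Insert the real and imaginary parts of $(0,\psi_R)$ in the second variation. Since $Dw$ and $s$ lie in $\ell^2$, the term containing $\dot g$ and the effect of the error $O(R^{-1})$ both tend to zero. Lemma~\ref{lem:far} gives
\begin{equation}\label{eq:farstab}
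\frac1{(2\pi)^2}\int\varkappa(k)|\hat\psi|^2\,dk+\int\sigma^\Pi:\operatorname{Re}\big(\nabla\psi\otimes\nabla\bar\psi\big)\,dx\ge0 .
\end{equation}

The set of $\Pi$ that satisfy~\eqref{eq:farstab} for all $\psi$ is bounded. Otherwise a normalized limit $\Pi\neq0$ would make the second integral nonnegative for all $\psi$. Rapidly oscillating $\psi$ would show $\sigma^\Pi\ge0$, and the zero mean would force $\sigma^\Pi=0$ away from the origin. Then $\hat\sigma^\Pi$ would be constant, and zero because $\hat\sigma^\Pi k=0$. Thus $\Pi$ would be symmetric, with $k^\perp\cdot(\CC^{-1}\Pi)k^\perp=0$ for all $k$. This contradicts $\Pi\ne0$, and proves the first claim.

Let the host be isotropic, and take $\psi=r\chi(T^{-1}\log r)e^{2i\theta}$ in polar coordinates, with $0\ne\chi\in C_c^\infty(\R)$ real. The field $\operatorname{Re}(\nabla\psi\otimes\nabla\bar\psi)$ is equivariant under rotations and reflections. So in~\eqref{eq:farstab} we may replace $\Pi$ by its average over these, which is $\CC(\frac12\Omega I)$ with $\Omega=\Omega(\bu)$.

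For this dipole, $\hat\sigma^\Pi$ is a multiple of $k^\perp\otimes k^\perp$. Contracting $\CC^{-1}\hat\sigma^\Pi$ with $k^\perp\otimes k^\perp$ determines the multiple:
\[
\hat\sigma^\Pi=\frac{Y\Omega}{2}\,\frac{k^\perp\otimes k^\perp}{|k|^2},\qquad
\sigma^\Pi=\frac{Y\Omega}{4\pi r^2}\big(e_r\otimes e_r-e_\theta\otimes e_\theta\big).
\]
Up to errors $O(T^{-1})$ we have $r^2|\Delta\psi|^2=9\chi^2$ and $|\partial_r\psi|^2-r^{-2}|\partial_\theta\psi|^2=-3\chi^2$. Dividing~\eqref{eq:farstab} by $T$ and letting $T\to\infty$ gives $9\kappa-3Y\Omega/(4\pi)\ge0$.
\end{proof}

The last computation is the classical buckling of a plate under a radial tension that decays like $r^{-2}$; compare~\cite{Man}. It remains to show that buckling near the defect cannot hide the area that the defect removes.

\begin{proof}[Proof of Theorem~\ref{th:threshold}]
All constants in this proof depend only on the host. By~\eqref{eq:energy}, \eqref{eq:misfit} and the lower bound on $W$,
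\[
\cE(\bu)\ge c'N(\bu)^2-C\|m\|^2\quad\text{on }\cU,\qquad\cE(0)\lesssim\|m\|^2 .
\]
So Assumption~\ref{as:coer} holds. Suppose that $\bu\in\cU$ is a minimizer. It is then a stable equilibrium with $N(\bu)+\|s\|\lesssim\|m\|$. With $z:=z^{\CC^{-1}I}$, definition~\eqref{eq:Omega} reads
\[
\Omega(\bu)=\sum_\xi(s-\mK\me u)\cdot\me z+\sum_{\xi,b}s_b\,D_bu\cdot D_bz .
\]
By~\eqref{eq:misfit}, V.2 and~\eqref{eq:DG}, at every site
\[
s-\mK\me u=\mK\me\big((\mu+\tfrac12mI)x\big)+O\big(|g|^2+m^2+|D\bu|(D^2\bu)^\sharp\big).
\]
By~\eqref{eq:haff} and~\eqref{eq:CB}, $\mK\me(Mx)\cdot\me z=\tr M$ for symmetric $M$. Therefore
\[
\Omega(\bu)\ge\sum_\xi m+\sum_\xi\tr\mu-C\|m\|^2-C\|m\|\,\|D\bu\| .
\]
By~\eqref{eq:DG}, $\sum\tr\mu\ge c''\|D\bu\|^2-C\|m\|^2$. Young's inequality now gives $\Omega(\bu)\ge\sum m-C_0\|m\|^2$. Under the hypothesis of the theorem, this contradicts Proposition~\ref{prop:Omega}. Hence there is no minimizer in $\cU$, and alternative (b) holds.
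\end{proof}

\section{Discussion}\label{s:disc}

The decay and convergence rates known for bulk crystals~\cite{EOS,OO} hold for the strain and energy of a point defect in a free-standing monolayer exactly when a ground state has finite excess area. A defect that removes enough area has no such ground state. Its far field would be under hoop compression, and the wrinkles that relieve this compression take up still more area. Error estimates that presuppose a finite energy norm, such as those of~\cite{OLOV}, cannot be carried over to these defects. Three questions remain open.

(1) In alternative (b) we prove the lower bound $e^{-\Gamma\sqrt{\log L}}$. This excludes every algebraic rate, but it is weaker than the rate $1/\log L$ observed in~\cite{JJB}, and we prove no upper rate. The loss comes from the factor $1/n$ in Lemma~\ref{lem:compress}, which uses little more than the second variation.

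(2) Theorem~\ref{th:threshold} gives a sufficient condition only. We do not determine which alternative holds below the critical area, or for defects that add area.

(3) We treat flat reference lattices and clamped cells. Layers of finite thickness can couple stretching and bending in the dynamical matrix, and periodic cells would need a different form of Lemma~\ref{lem:almost}.

\appendix
\section{Proofs and Additional Results}

\subsection{Proof of Lemma~\ref{lem:alg}}\label{app:alg}
Let $\zeta_j:=e^{ik\cdot\mF e_j}$. A trigonometric polynomial that is $O(|k|^p)$ is a sum of products of $p$ factors $\zeta_j-1$, with trigonometric polynomials as coefficients. To see this, multiply by a monomial to obtain a polynomial in $\zeta$, and expand it about $(1,1)$. Any factor may be replaced by its conjugate, since $\zeta_j-1=-\zeta_j(\bar\zeta_j-1)$.

The change of variables $f\leftrightarrow(f_0,q)$ has finite range in both directions. Affine $f$ correspond to affine $f_0$ and $q=0$. Homogeneous $f$ correspond to affine $f_0$ and constant $q$. If a local operator annihilates affine functions, its symbol on $f_0$ is $O(|k|^2)$. If it annihilates homogeneous functions, its symbol on $q$ is also $O(|k|)$. Since $D_jf(\xi)$ and $q(\xi)$ are linear functions of $Df(\xi)$, part (i) follows.

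By Assumption~\ref{as:stab}(1), $\cB(f,f')=0$ for affine $f$ and $f'\in\cU_0$. Hence $\mB_{q0}=O(|k|^2)$. Next, $\mB_{00}(k)=\sum_bt_b|d_b(k)|^2$, where $d_b(k)=i\rho_b\cdot k+O(|k|^2)$ is the symbol of $D_b$ on $f_0$. The function $\mB_{00}$ is even, and $\sum_bt_b\,\rho_b\otimes\rho_b=0$. So $\mB_{00}=O(|k|^4)$. Factorizing these blocks as above proves (ii) for $f,f'\in\cU_0$. The other cases follow from the finite range and from density. \qed

\subsection{A honeycomb model}\label{app:example}
Let $\cM$ be the honeycomb lattice, and let $\cR$ contain one representative of each of the three first-neighbour and six second-neighbour bonds of a cell. For $k_0,\kappa_0>0$ set
\[
V(g):=t\cdot g+\tfrac12k_0|g|^2,\qquad
t_b:=\begin{cases}6\kappa_0&\text{for first neighbours},\\-\kappa_0&\text{for second neighbours}.\end{cases}
\]
Let $\Delta_\cM$ be the graph Laplacian of the first-neighbour bonds. The identity
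\[
|d_1+d_2+d_3|^2=3\sum_i|d_i|^2-\sum_{i<j}|d_i-d_j|^2
\]
shows that $\cB(\psi,\psi)=\kappa_0\sum_{x\in\cM}|\Delta_\cM\psi(x)|^2$. The same identity holds per cell for homogeneous functions. Since $\Delta_\cM$ annihilates affine functions, Assumption~\ref{as:stab}(1) holds.

The nearest-neighbour Laplacian of $\psi|_\cL$ is a local combination of values of $\Delta_\cM\psi$, and its symbol is comparable to $|k|^2$. The shift is a local combination of $\Delta_\cM\psi$ and the $D_iD_j\psi$. Thus $\cB(\psi,\psi)\gtrsim\|D^2\psi\|^2$.

The matrices $\rho_b\otimes\rho_b$ of the three bonds within $\cL$ span the symmetric matrices. This gives Assumption~\ref{as:stab}(3). It also shows that $\|\me v\|^2$ controls $|k|^2|\hat v_0|^2$ for small $k$, while $\cB(v,v)$ controls the other frequencies and the shifts. So Assumption~\ref{as:stab}(2) holds.

Finally, $\CC$ and $\varkappa$ are invariant under the threefold rotation about a site. An elasticity tensor or a quartic form in the plane with this symmetry is isotropic. Since $W(g)=\frac12k_0|g|^2$, all three theorems apply to the misfit defects of this lattice.

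\end{document}
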